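# The number of connected graphs and hypergraphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine asymptotically the probability that the configuration model is connected. The formula holds uniformly over all degree sequences, and all edge sizes, whose excess tends to infinity. We deduce the asymptotic number of connected simple graphs and uniform hypergraphs with a given sparse degree sequence. We also prove a local limit theorem for the order and size of the giant component with given degrees; for bounded degrees it holds down to the critical window. The proof counts orientations in which every out-degree is odd.

## 1. Introduction

### Previous results

Bender, Canfield and McKay [6] found the asymptotic number of connected graphs with given numbers of vertices and edges. Behrisch, Coja-Oghlan and Kang [4] solved this problem for uniform hypergraphs of linear excess, through a local limit theorem for the giant component. Bollobás and Riordan [9] treated the sparser and denser ranges.

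Much less is known when the degrees are prescribed, although the number of all sparse graphs with given degrees is classical [5, 8].

* Federico and van der Hofstad [11] count connected graphs asymptotically in the range where a positive proportion of all graphs are connected. This allows only $O(\sqrt n)$ vertices of degree one. Addario-Berry, Reed and Yuan [1] give general upper bounds on the probability of being disconnected.
* A typical sparse connected graph has linearly many vertices of degree one, and connectivity is then exponentially unlikely. Here only exponential rates appear to be known; see Bhamidi, Budhiraja, Dupuis and Wu [7]. (I also recall a preprint of Bell, Donderwinkel and van der Hofstad on the exponential order, which I have not been able to consult.)
* For the Molloy–Reed giant component [15], the asymptotic variance is due to Ball and Neal [2]. Central limit theorems are due to Riordan [18] in the barely supercritical case with bounded degrees, and to Barbour and Röllin [3] and Janson [12] in the strictly supercritical case. I know of no earlier local limit theorem.

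We give sharp answers to both the counting problem and the local limit problem. Asymptotic statements hold along arbitrary sequences satisfying the hypotheses, and are therefore uniform. We put $0^0=1$, and terms with a factor $d-1$ vanish when $d=1$.

### The probability of connectivity

We represent a hypergraph by its bipartite incidence graph. Let $V=V_1\sqcup V_2$ carry positive degrees $\mathbf d=(d_v)$, with sum $M$ on each side. Give each $v$ a set of $d_v$ labelled half-edges. A *configuration* is one of the $M!$ bijections between the half-edges of the two sides. Let $P_c(\mathbf d)$ be the probability that a uniform configuration is connected. The *excess* of a multigraph is its number of edges minus its number of vertices, so here it is
$$\ell=M-|V|.$$

For $q_1,q_2\in[0,1)$ and $v\in V_i$, let $X_v$ be a $\mathrm{Bin}(d_v,(1-q_i)/2)$ variable conditioned to be odd. Define
$$\Phi=\frac{\prod_{i}\prod_{v\in V_i}(1-q_i^{d_v})}{(1-q_1q_2)^M},\qquad 
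\nu_i=\frac{1-q_1q_2}{M}\sum_{v\in V_i}\frac{d_v(d_v-1)q_i^{d_v-2}}{1-q_i^{d_v}},\qquad \nu=\nu_1\nu_2,$$
$$\sigma_i^2=\sum_{v\in V_i}\operatorname{Var}X_v,\qquad B=\frac{M(1-q_1^2)(1-q_2^2)}{4(1-q_1q_2)^2},\qquad \gamma_i=1-\frac{\sigma_i^2}{B}.$$

**Theorem 1.** *If $\ell\ge1$, the equations*
$$\sum_{v\in V_1}d_v\frac{q_1^{d_v-1}-q_2}{1-q_1^{d_v}}=0,\qquad \sum_{v\in V_2}d_v\frac{q_2^{d_v-1}-q_1}{1-q_2^{d_v}}=0\tag{1}$$
*have a unique solution in $[0,1)^2$. At this solution, uniformly over all degree sequences as $\ell\to\infty$,*
$$P_c(\mathbf d)\sim\frac{1-\nu}{\sqrt{1-\gamma_1\gamma_2}}\;\Phi .$$

There is no hypothesis on the degrees, and $\ell$ may grow arbitrarily slowly compared with $M$.

The *$r$-uniform model* is the case where $V_2$ consists of $m$ edges, each of degree $r\ge2$. Then $M=rm$, and $\mathbf d$ denotes just the vertex degrees $d_1,\dots,d_n$. The excess is $\ell=(r-1)m-n$. The second equation in (1) says $q_1=q_2^{r-1}$, and we write $x=q_2$, $q=x^{r-1}$. For $r=2$ this is the usual configuration model for graphs, and Theorem 1 reads
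$$P_c(\mathbf d)\sim(1-\nu)\sqrt{\frac{m}{2\sigma_1^2}}\;\frac{\prod_v(1-q^{d_v})}{(1-q^2)^m}\qquad\text{whenever } m-n\to\infty .$$

### Simple graphs and hypergraphs

For simple hypergraphs we use the standard sparsity condition
$$\sum_v d_v^2=O(M),\qquad \max_v d_v=o(\sqrt M).\tag{2}$$
Let $\omega_2(y)=y/2+y^2/4$, and $\omega_r(y)=y/2$ for $r\ge3$.

**Theorem 2.** *Fix $r\ge2$, and assume (2) and $\ell\to\infty$. The number of connected simple $r$-uniform hypergraphs with degree sequence $\mathbf d$ is asymptotic to*
$$\frac{M!}{m!\,r!^m\prod_v d_v!}\cdot\frac{1-\nu}{\sqrt{1-\gamma_1\gamma_2}}\cdot\frac{\prod_v(1-q^{d_v})}{(1-x^r)^{(r-1)m}}\cdot e^{\omega_r(\nu)-\omega_r(\lambda)},$$
*evaluated at the solution of (1), where*
$$\lambda=(r-1)\frac{1-x^r}{M}\sum_v\frac{d_v(d_v-1)}{1-q^{d_v}}.$$

### The giant component

Fix $r\ge2$ and consider the $r$-uniform model with $m\to\infty$. Let $n_j$ be the number of vertices of degree $j$. Suppose that $n_1>0$ and that the model is supercritical:
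$$\Lambda:=\frac{r-1}{M}\sum_v d_v(d_v-1)>1.$$
Let $\xi$ be the unique root in $(0,1)$ of $\sum_v d_v\xi^{(r-1)(d_v-1)}=M\xi$. Put $\zeta=\xi^{r-1}$ and $\varepsilon=1-\xi$. Assume the following, for a constant $c>0$.

* **(A)** There is a fixed finite set $\mathcal J\supsetneq\{1\}$ such that $n_j\ge cm$ for $j\in\mathcal J$, and $g=\gcd\{j-1:j\in\mathcal J\}$ divides every $d_v-1$.
* **(B)** Either $\varepsilon\ge c$, or the degrees are bounded and $\varepsilon^3m\to\infty$.

The first alternative in (B) needs no moment assumption. Define
$$b_0=m(1-\xi^r),\qquad \ell_0=(r-1)b_0-\sum_v(1-\zeta^{d_v}),\qquad \rho=\frac{(r-1)\xi^{r-2}}{M}\sum_v d_v(d_v-1)\zeta^{d_v-2}.$$
With $\mu_k=\sum_v d_v^k\zeta^{d_v}$, define for $i,j\in\{0,1\}$
$$\Gamma^*_{ij}=\sum_v d_v^{i+j}\zeta^{d_v}(1-\zeta^{d_v})-\frac{(r-1)(1-\xi^r)}{rM\xi^r}\mu_{i+1}\mu_{j+1},\qquad \Gamma_{ij}=\frac{\Gamma^*_{ij}}{(\rho-1)^{i+j}}.$$
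Write $\phi_\Gamma$ for the centred Gaussian density with covariance $\Gamma$.

**Theorem 3.** *Under (A) and (B), $\Gamma\asymp\operatorname{diag}(\varepsilon^3m,\,m/\varepsilon)$ as quadratic forms. Let $a,b$ be integers with*
$$rb\equiv a \pmod g,\qquad (r-1)b-a=\ell_0+O(\sqrt{\varepsilon^3m}),\qquad b=b_0+O(\sqrt{m/\varepsilon}).$$
*The probability that the component with the most vertices has exactly $a$ vertices and $b$ edges is asymptotic to*
$$g\,\phi_\Gamma\big((r-1)b-a-\ell_0,\;b-b_0\big).$$
*If (2) also holds, the same is true for the uniform simple $r$-uniform hypergraph with degrees $\mathbf d$.*

Every component satisfies the congruence, so it cannot be omitted.

### The method

Call an orientation *odd* if every out-degree is odd. A connected multigraph of excess $e$ has $2^{e+1}$ odd orientations if $e$ is even, and none otherwise (cf. [10]). Indeed, the edges outside a spanning tree can be oriented freely, the tree edges are then forced, and the parity at the root is determined by $e$.

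Weighting by odd orientations therefore removes all tree components, while giving all connected configurations equal weight. The weighted count is a coefficient of a product, and it remains to correct for the unicyclic components. For this we use the core–kernel decomposition, as in [17], and peeling with independent clocks, as in [14].

In Sections 2–5, implied constants are absolute unless indicated.

## 2. Odd binomial variables

For $u>0$ put $q=(1-u)/(1+u)$ and $\beta=u/(1+u)=(1-q)/2$. Let
$$O_d(u)=\sum_{j\text{ odd}}\binom dj u^j=\tfrac12(1+u)^d(1-q^d).$$
A $\mathrm{Bin}(d,\beta)$ variable $X$ conditioned to be odd has generating function $O_d(uz)/O_d(u)$. Differentiation gives
$$\mathbb EX=d\beta\,\frac{1+q^{d-1}}{1-q^d}=d\beta+\frac{1-q^2}{2}\,\frac{dq^{d-1}}{1-q^d},\qquad \mathbb EX(X-1)=d(d-1)\beta^2\frac{1-q^{d-2}}{1-q^d},\tag{3}$$
$$\operatorname{Var}X=\mathbb EX\Big(1-\frac{\mathbb EX}{d}\Big)-\frac{d(d-1)q^{d-2}(1-q^2)^2}{4(1-q^d)^2}.\tag{4}$$
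Put $w=0$ if $d\le2$, and $w=\min\{(du)^2,du\}$ otherwise.

**Lemma 4.**

(a) *$\log O_d$ is strictly concave on $(0,\infty)$.*

(b) *$(X-1)/2$ is a sum of independent Bernoulli variables.*

(c) *If $u\le1$, then $\mathbb EX-1\asymp\operatorname{Var}X\asymp w$.*

*Proof.* (a) We have $u^2(\log O_d)''=\operatorname{Var}X-\mathbb EX$. By (4) this is negative, except possibly when $d\ge3$ is odd and $q=-y<0$. In that case negativity is equivalent to $(d-1)y^{d-2}(1-y)^2<(1+y^{d-1})^2$, and the left side is at most $1$.

(b) The zeros of $O_d$ are $\sqrt{-1}\tan(\pi j/d)$ for $|j|<d/2$. So the Bernoulli parameters are $b_j=u^2/(u^2+\tan^2(\pi j/d))$ for $1\le j<d/2$.

(c) Since $b_j\le\min\{1,(du/j)^2\}$, we have $\operatorname{Var}X\le2(\mathbb EX-1)=O(w)$. For the lower bound let $d\ge3$, and use $\tan(\pi j/d)\asymp j/d$ for $j\le d/3$. If $du\le6$, then $b_1(1-b_1)\gtrsim(du)^2$. Otherwise $b_j(1-b_j)\gtrsim1$ for every $j\in[du/6,du/3]$. ∎

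By (b), the derivative of $\operatorname{Var}X$ with respect to $\log u$, which is the third cumulant, has absolute value at most $2\operatorname{Var}X$. So multiplying $u$ by $1+o(1)$ multiplies the variance by $1+o(1)$.

We use the classical local limit theorem for a sum $S$ of independent Bernoulli variables with variance $v$ (see [16]):
$$\sup_k\Big|\sqrt{2\pi v}\,\mathbb P(S=k)-e^{-(k-\mathbb ES)^2/2v}\Big|=O(v^{-1/2}).\tag{5}$$

Now take the $X_v$ independent, with parameter $u_i=(1-q_i)/(1+q_i)$ on $V_i$. Call this the *product law*. Put
$$T_i=\sum_{v\in V_i}X_v,\qquad F_i=\prod_{v\in V_i}O_{d_v},\qquad p_i=\frac{u_i}{u_1+u_2},\qquad \sigma^2=\sigma_1^2+\sigma_2^2.$$
Substitution gives
$$B=Mp_1p_2,\qquad \Phi=\frac{2^{-\ell}F_1(u_1)F_2(u_2)}{(u_1+u_2)^M},\qquad N_0:=2B(u_1+u_2)=\frac{M(1-q_1)(1-q_2)}{1-q_1q_2}.$$
By (3), $\mathbb ET_i-Mp_i$ is $(1-q_i^2)/(2-2q_1q_2)$ times the $i$th sum in (1). Thus (1) is equivalent to
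$$\mathbb ET_i=Mp_i\qquad(i=1,2).\tag{6}$$

**Lemma 5.** *If $\ell\ge1$, then (6) has a unique solution $(u_1,u_2)\in(0,1]^2$. At this solution $\sigma^2\asymp\sum_v w_v\asymp\ell$ and $\sigma_i^2\le B$.*

*Proof.* The equations say that $\mathbb ET_1/u_1=\mathbb ET_2/u_2$ and $\mathbb ET_1+\mathbb ET_2=M$. By Lemma 4(a), $\mathbb ET_i/u_i=(\log F_i)'(u_i)$ decreases strictly from $+\infty$. Let the common value decrease until one parameter, say $u_2$, reaches $1$.

Along this curve $\mathbb ET_1+\mathbb ET_2$ increases strictly, because some degree is at least $3$. It starts from $|V|<M$. It ends at $(1+1/u_1)\mathbb ET_1$, which is at least $M$ by (3). This proves existence and uniqueness.

At the solution $\sum_v(\mathbb EX_v-1)=\ell$, so Lemma 4(c) gives the orders of magnitude. Finally, (4) and Cauchy–Schwarz give $\sigma_i^2\le\mathbb ET_i-(\mathbb ET_i)^2/M=B$. ∎

## 3. Connected configurations and odd orientations

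Let $s\in\{0,1\}$ satisfy $s\equiv\ell\pmod 2$. A *decoration* of a configuration consists of $s$ marked edges and an odd orientation of the remaining edges. The tails of the oriented edges are the *out-half-edges*, and all other half-edges are *in-half-edges*. A decorated configuration has no tree component.

The *core* of a configuration without tree components is obtained by repeatedly deleting vertices of degree one. It has excess $\ell$. Let $N$ be its number of edges, and let $\kappa_i$ be the total core degree of the vertices of $V_i$ whose core degree is at least $3$. Put
$$\mu=\frac{\kappa_1+\kappa_2}{2},\qquad \chi=\chi(\kappa_1,\kappa_2,N)=1-\Big(1-\frac{\kappa_1}N\Big)\Big(1-\frac{\kappa_2}N\Big).$$
There are $\mu-\ell$ vertices of core degree at least $3$. Hence, for $\ell\ge1$,
$$\ell<\mu\le3\ell,\qquad \mu\le N,\qquad \mu/N\le\chi\le2\mu/N.\tag{7}$$
For small $\delta$, changing the $\kappa_i$ by $O(\delta\ell)$ and $N$ by $O(\delta N)$ multiplies $\chi$ by $1+O(\delta)$.

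Write $d(S)$ for the degree sum of a set $S$.

**Lemma 6.** *Consider positive degrees with sum $\kappa$, all but at most two of which are at least $3$. Then, summing over nonempty proper subsets,*
$$\sum_S\binom{\kappa}{d(S)}^{-1/2}=O(\kappa^{-1/2}).$$

*Proof.* By symmetry consider only $d(S)\le\kappa/2$. At most $4\binom{\lfloor\kappa/3\rfloor}{h}$ sets contain exactly $h$ vertices of degree at least $3$. For such a set $h\le\kappa/6$ and
$$\binom{\kappa}{d(S)}\ge\binom{\kappa}{3h}\ge\binom{\lfloor\kappa/3\rfloor}{h}^3.$$
The sets with $h\ge1$ thus contribute at most $4\sum_{1\le h\le\kappa/6}\binom{\lfloor\kappa/3\rfloor}{h}^{-1/2}=O(\kappa^{-1/2})$. Those with $h=0$ contribute at most $3\kappa^{-1/2}$. ∎

**Lemma 7.** *If all degrees are at least $2$ and $\ell\to\infty$, then*
$$\frac{\#\{\text{connected configurations}\}}{\#\{\text{decorated configurations}\}}=\big(1+O(\ell^{-1/2})\big)\,2^{-\ell-1}\chi\,(2/N)^s .$$

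*Proof.* A configuration consists of isolated cycles and $\mu$ paths, which join the half-edges at vertices of degree at least $3$. The paths define a perfect matching $\mathcal K$ of these half-edges, the *kernel*, which we also regard as a multigraph. Let $k$ be the number of kernel edges joining the two sides. Then $e_i=(\kappa_i-k)/2$ kernel edges lie inside side $i$.

Give each configuration the weight $2^{\#\text{isolated cycles}}$. Let $\mathcal W$ be the total weight, and let $\mathbf E$ denote expectation under the normalised weights.

*Step 1: the law of the kernel.* A path with both ends on one side contains one surplus degree-two vertex from the other side. Apart from these, the degree-two vertices on each path and cycle come in pairs, one from each side. There are $f=(N+k)/2-\mu$ pairs in total.

The weighted number of ways to arrange $h$ degree-two vertices from each side into cycles is $4^hh!^2$: the weight counts cyclic orientations, so we choose an out-half-edge at each vertex and then match. This is also the number of ways to arrange these vertices along a path. Hence every distribution of the $f$ pairs into $\mu+1$ classes, one for each path and one for the cycles, has the same weight, independent of $\mathcal K$.

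It follows that $\mathcal K$ has probability proportional to $\binom{(N+k)/2}{\mu}$, which is nondecreasing in $k$. Given $\mathcal K$, each class has expected size $f/(\mu+1)\le N/\mu$, and the probability of having no isolated cycle is
$$\frac{\mu}{f+\mu}=\frac{2\mu}{N+k}\le2\chi.$$

*Step 2: the probability of no isolated cycle.* The law $P(k)$ of $k$ is proportional to $\frac{2^k}{k!\,e_1!\,e_2!}\binom{(N+k)/2}{\mu}$. Therefore
$$P(k+2)(k+2)(k+1)\Big(1-\frac{2\mu}{N+k+2}\Big)=P(k)(\kappa_1-k)(\kappa_2-k).$$
Sum over $k$ and use $\frac{k(k-1)}{N+k}=k-N-1+\frac{N(N+1)}{N+k}$. This gives
$$N(N+1)\,\mathbf E\frac{2\mu}{N+k}=2\mu(N+1)-\kappa_1\kappa_2-\mathbf Ek=N^2\chi+O(\mu).$$
So $\mathbf E[2\mu/(N+k)]=(1+O(1/N))\chi$.

*Step 3: the kernel is connected.* Writing $c(\cdot)$ for the number of components, we claim that
$$\mathbf E\big(2^{c(\mathcal K)}-2\big)=O(\mu^{-1/2}),\qquad \mathbf E\sum_{e\in\mathcal K}\big(2^{c(\mathcal K-e)}-2\big)=O(\mu^{1/2}).\tag{8}$$
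For the second bound, condition on a particular pair $e$ belonging to $\mathcal K$, and delete it. In both cases we then have a random matching whose degrees satisfy the hypothesis of Lemma 6, and whose probability is a nondecreasing function of the number of crossing edges. We reuse $\kappa_i,e_i,k$ for this matching, and assume $\kappa_1\ge\kappa_2$.

The quantity $2^c-2$ counts the nonempty proper vertex sets $S$ that are *closed*, meaning that no edge leaves them. Suppose that $S$ has $s_i$ half-edges on side $i$. By symmetry of the half-edges within each side,
$$\mathbf P(S\text{ closed}\mid k)=\frac{\sum_h\binom kh\binom{e_1}{(s_1-h)/2}\binom{e_2}{(s_2-h)/2}}{\binom{\kappa_1}{s_1}\binom{\kappa_2}{s_2}}\le\binom{\kappa_1}{s_1}^{-1/2}\binom{\kappa_2}{s_2}^{-1/2}.$$
Here binomial coefficients with non-integer arguments vanish. The inequality follows from Cauchy–Schwarz, the bound $\binom ej^2\le\binom{2e}{2j}$ and Vandermonde's identity. By Lemma 6, applied to each side, the sets that split side $1$ contribute $O(\mu^{-1/2})$.

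Up to complementation, every other set lies inside side $2$. For such a set the conditional probability is $\binom{e_2}{s_2/2}/\binom{\kappa_2}{s_2}$, which is nonincreasing in $k$. By Chebyshev's association inequality, its probability of being closed is at most that under a uniform perfect matching. With $\kappa=\kappa_1+\kappa_2$, the latter is $\binom{\kappa/2}{s_2/2}/\binom{\kappa}{s_2}\le\binom{\kappa}{s_2}^{-1/2}$. Lemma 6 now proves (8).

*Step 4: conclusion.* By Steps 1–3, the number of connected configurations is $(1+O(\mu^{-1/2}))\mathcal W\chi$.

Let $\iota(\cdot)$ be the indicator that every component has even excess. For a multigraph of even total excess, $|2^c\iota-2|\le2^c-2$. If $s=0$, the number of decorated configurations is therefore
$$\mathcal W\,2^\ell\,\mathbf E\big[2^{c(\mathcal K)}\iota(\mathcal K)\big]=(1+O(\mu^{-1/2}))\,\mathcal W\,2^{\ell+1}.$$
If $s=1$, the marked edge cannot lie on an isolated cycle. Let $|e|$ be the length of the path corresponding to $e\in\mathcal K$. Step 1 gives $\mathbf E[\,|e|\mid\mathcal K]=O(N/\mu)$ and $\mathbf E\sum_e|e|=N-O(N/\mu)$. So the number of decorated configurations is
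$$\mathcal W\,2^{\ell-1}\,\mathbf E\sum_{e\in\mathcal K}|e|\,2^{c(\mathcal K-e)}\iota(\mathcal K-e)=(1+O(\mu^{-1/2}))\,\mathcal W\,2^{\ell}N.\qquad∎$$

Return to arbitrary degrees. Group the configurations without tree components according to the set of edges outside the core. Within a group, the core is an arbitrary configuration on the remaining half-edges. A configuration is connected exactly when its core is. Its decorations correspond bijectively to those of its core, since each edge outside the core must point towards the core.

Let $\Omega$ be the number of decorated configurations, and let $\mathbb P^*,\mathbb E^*$ refer to a uniformly chosen one. Summing Lemma 7 over the groups gives
$$M!\,P_c(\mathbf d)\sim2^{-\ell-1}\,\Omega\;\mathbb E^*\big[\chi\,(2/N)^s\big].\tag{9}$$

## 4. Counting decorated configurations

Let $(u_1,u_2)$ solve (6), and let $\ell\to\infty$.

**Lemma 8.** *We have*
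$$\Omega\sim M!\;2^{\ell+1}(N_0/2)^s\,\frac{\Phi}{\sqrt{1-\gamma_1\gamma_2}}.$$
*Moreover, regard $(X_v)$ under $\mathbb P^*$ as the vector of out-degrees. An event concerning $(X_v)$ that has probability $O(1/\ell)$ under the product law has $\mathbb P^*$-probability $o(1)$. The event may also involve further randomness with a fixed conditional law given $(X_v)$.*

*Proof.* Choose $k_i$ out-half-edges on side $i$, with an odd number at each vertex and $k_1+k_2=M-s$. A compatible decorated configuration is a pair of injections, from the out-half-edges of each side to the in-half-edges of the other. There are $(k_1+s)!\,(k_2+s)!$ such pairs. The beta integral gives
$$\Omega=(M+s+1)!\int_0^1J(p)\,dp,\qquad J(p)=(p(1-p))^s\,[z^{M-s}]F_1(pz)F_2((1-p)z).$$
For any positive $u'=(u_1',u_2')$ with $u_1'/(u_1'+u_2')=p$, the product law with parameters $u'$ satisfies
$$J(p)=\big(p(1-p)(u_1'+u_2')\big)^s\,2^\ell\,\Phi(u')\;\mathbb P_{u'}(T_1+T_2=M-s).\tag{10}$$

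For $|\theta|\le\theta_0:=B^{-1/2}\log\ell=o(1)$, take
$$u_1'=u_1e^{\theta\sigma_2^2/\sigma^2},\qquad u_2'=u_2e^{-\theta\sigma_1^2/\sigma^2}.$$
The corresponding $p=p(\theta)$ satisfies $dp/d\theta=p(1-p)\sim p_1p_2$. At $\theta=0$, the first derivative of $\log\Phi(u')$ vanishes by (6), and the second derivative is $-B'$, where
$$B'=B-\sigma_1^2\sigma_2^2/\sigma^2\in[B/2,B].$$
The third derivative is $O(B)$ throughout the interval. The mean of $T_1+T_2$ has derivative zero at $\theta=0$, so it equals $M+O(\sigma^2\theta^2)=M+o(\sigma)$. Its variance is asymptotic to $\sigma^2$, and $T_1+T_2\equiv M-s\pmod 2$. By (5) and (10), uniformly in the interval,
$$J(p(\theta))\sim\Big(\frac{N_0}{2M}\Big)^s2^\ell\,\Phi\,\frac{2}{\sqrt{2\pi}\,\sigma}\,e^{-B'\theta^2/2}.\tag{11}$$

For the remaining $p$, use the upper bound
$$J(p)\le\bar J(p):=(p(1-p))^s\inf_{z>0}z^{s-M}F_1(pz)F_2((1-p)z).$$
By Lemma 4(a), $\log\bar J$ is an infimum of concave functions, and hence is concave. Omitting the probability in (10) shows that
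$$\bar J(p(\pm\theta_0))\le O(\sigma)\,e^{-(\log\ell)^2/4}J(p_1)\le\ell^{-2}J(p_1).$$
Since $\bar J(p_1)\ge J(p_1)$, log-concavity bounds the integral outside the interval by $O(p_1p_2\theta_0\ell^{-2}J(p_1))$, which is negligible. Integrating (11) and using $\sigma^2B'=B^2(1-\gamma_1\gamma_2)$ gives the formula for $\Omega$.

Under $\mathbb P^*$, the vector $(X_v)$ can be generated by choosing $p$ with density proportional to $J$, and then using $\mathbb P_{u'}$ conditioned on $T_1+T_2=M-s$. The estimates above show that $\theta\sqrt B$ is tight. If $|\theta|\sqrt B\le L$, the likelihood ratio $d\mathbb P_{u'}/d\mathbb P_u$ has fourth moment $\exp(O(\sigma^2\theta^2))=O_L(1)$. By Hölder's inequality, an event of $\mathbb P_u$-probability $O(1/\ell)$ has $\mathbb P_{u'}$-probability $O_L(\ell^{-3/4})$. The conditioning costs only a factor $O(\ell^{1/2})$. ∎

## 5. The core of a decorated configuration

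### Clocks

Given $X_v$, attach independent uniform $[0,1]$ *clocks* to the $d_v-X_v$ in-half-edges at $v$. Let $Y_v(t)$ count the clocks that are at most $t$, and put $R_v=X_v+Y_v$. Define the following functions of $t$:
$$A_v=X_v-Y_v-\mathbf 1_{R_v=1},\qquad Z_v=Y_v\mathbf 1_{R_v\ge3},$$
$$C_v=R_v\mathbf 1_{R_v\ge2}=A_v+2Y_v,\qquad K_v=R_v\mathbf 1_{R_v\ge3}=A_v+2Z_v.$$
The function $A_v$ is nonincreasing, and the others are nondecreasing. A subscript $i$ denotes the sum over $V_i$.

We first compute under the product law, at any $(u_1,u_2)\in(0,1]^2$. Before conditioning on parity, a half-edge is out with probability $\beta$. It is in with clock at most $u$ with probability $(1-\beta)u=\beta$. Hence $R_v(u_i)$ is $\mathrm{Bin}(d_v,1-q_i)$ conditioned to be positive. Given its value, the out-half-edges form a uniform odd subset of the half-edges it counts. In particular, $\mathbb EA_v(u_i)=0$.

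Put $I_i=M-\mathbb ET_i$ and
$$f_i(t)=I_i-\sum_{v\in V_i}\mathbb P(X_v=1)(d_v-1)(1-t)^{d_v-2}.$$
This function is nondecreasing and concave, with values in $[0,I_i]$. Direct calculation gives
$$\mathbb EY_i(t)=tI_i,\qquad \mathbb EZ_i(t)=tf_i(t),\qquad \mathbb EA_i(t)=\int_t^{u_i}f_i.\tag{12}$$
Let $\bar\kappa_i=\mathbb EK_i(u_i)=2u_if_i(u_i)$. By concavity, $\bar\kappa_i\asymp\mathbb EA_i(0)\asymp\mathbb ET_i-|V_i|$. Also
$$2u_iI_i-\bar\kappa_i=2\sum_{v\in V_i}\mathbb P(R_v(u_i)=2)=\frac{M(1-q_i)^2}{1-q_1q_2}\,\nu_i,$$
and therefore
$$N_0^2\,\nu=(2u_1I_1-\bar\kappa_1)(2u_2I_2-\bar\kappa_2).\tag{13}$$

Now assume (6). Then $2u_iI_i=N_0$ and $\bar\kappa_1+\bar\kappa_2\asymp\ell$. It follows that $N_0\gtrsim\ell$ and
$$1-\nu=\chi(\bar\kappa_1,\bar\kappa_2,N_0)\asymp\ell/N_0.\tag{14}$$

For $t\le\min\{1,2u_i\}$ we claim that
$$\operatorname{Var}A_i(t),\ \operatorname{Var}K_i(t)=O(\ell),\qquad \operatorname{Var}C_i(t)=O(N_0).\tag{15}$$
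Since $\operatorname{Var}Y_i\le tI_i+\sigma_i^2$, it suffices to show that $A_v$ and $Z_v$ have variance $O(w_v)$. Both vanish unless $R_v\ge3$, and both are at most $R_v$ in absolute value. So we may assume $d_v\ge3$.

If $d_vu_i\le1$, then $R_v$ is a binomial variable of mean $O(d_vu_i)$, conditioned on an event of probability $\asymp d_vu_i$. Its third factorial moment is thus $O(w_v)$, which suffices. If $d_vu_i>1$, then $A_v$ and $Z_v$ are within $1$ of $X_v-Y_v$ and $Y_v$ respectively, whose variances are $O(w_v)$. This proves (15).

### Peeling

**Lemma 9.** $\mathbb E^*[\chi N^{-s}]\sim(1-\nu)N_0^{-s}$.

*Proof.* Condition on the out-half-edges, and find the core by deleting leaves in some deterministic order. Each deletion removes the leaf's out-half-edge and its partner, which is uniform among the remaining in-half-edges on the other side. We may take this partner to be the one with the largest clock.

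At the end, the surviving in-half-edges on side $i$ are those with clocks at most some $\tau_i$. The deleted vertices are exactly those with $R_v(\tau_i)=1$. Consequently
$$N=C_1(\tau_1)=C_2(\tau_2),\qquad \kappa_i=K_i(\tau_i),\qquad \sum_iA_i(\tau_i)=-2s,\qquad \sum_iZ_i(\tau_i)=\mu+s.\tag{16}$$

*Convergence in probability.* Let $t=(1+y)u_i\le1$ with $|y|\le1/2$. By (12) and concavity, $\mathbb EC_i(t)-N_0$ lies between $yN_0/2$ and $yN_0$, and
$$\mathbb EA_i(t)=-\tfrac12y\bar\kappa_i(1+O(y)),\qquad \mathbb EK_i(t)=(1+O(y))\bar\kappa_i.$$
Fix a small $\delta>0$, and consider the times $\min\{1,(1+y)u_i\}$ with $y\in\{\pm\delta,\pm4\delta\}$. By (15), Chebyshev's inequality and Lemma 8, the following holds at all these times with $\mathbb P^*$-probability $1-o(1)$: the variables $A_i,K_i$ are within $\delta^2\ell$, and $C_i$ is within $\delta^2N_0$, of their product-law means.

Suppose on this event that $\tau_1>(1+4\delta)u_1$. Then $N\ge(1+2\delta-\delta^2)N_0$, which forces $\tau_2>(1+\delta)u_2$. By monotonicity, $\sum_iA_i(\tau_i)$ is then negative of order at least $\delta\ell$, contradicting (16). The same argument excludes $\tau_1<(1-4\delta)u_1$, and it applies equally to $\tau_2$.

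Hence $N=(1+O(\delta))N_0$ and $\kappa_i=\bar\kappa_i+O(\delta\ell)$. By (14), the ratio of $\chi N^{-s}$ to $(1-\nu)N_0^{-s}$ tends to $1$ in probability.

*Uniform integrability.* By (7) and (14), this ratio is $O((N_0/N)^{1+s})$. If $N_0\le4\ell$ it is bounded, because $N>\ell$. Otherwise it suffices to prove, for an absolute constant $c_1$, that
$$\mathbb P^*(N\le yN_0)\le4(c_1y)^\ell\qquad(1/N_0\le y\le1/8).\tag{17}$$

Condition on $(X_v)$. Since $|T_i-\mathbb ET_i|\le\ell$ and $I_i\ge N_0/2>2\ell$, side $i$ has at least $I_i/2$ in-half-edges. So $Y_i(8yu_i)$ is binomial with mean at least $2yN_0$. With probability at least $1/4$, both these variables are at least $yN_0$. This event is independent of the orders of the clocks on the two sides, and these orders determine $N$. If it occurs together with $N\le yN_0$, then every surviving clock on side $i$ is at most $8yu_i$.

Put $Z=Z_1(u_1)+Z_2(u_2)$. Using (16), and still conditioning on $(X_v)$, we obtain
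$$\tfrac14\,\mathbb P^*(N\le yN_0)\le\mathbb P^*\Big(\sum_iZ_i(8yu_i)\ge\ell\Big)\le(8y)^\ell\,\mathbb E^*\binom Z\ell\le(8y)^\ell\,\mathbb E^*2^Z.$$
The middle inequality holds because a clock known to be at most $u_i$ is at most $8yu_i$ with probability $8y$.

Finally, $Z_v\le\mathbf 1_{X_v\ge3}+Y_v\mathbf 1_{Y_v\ge2}$, and at most $\ell/2$ vertices have $X_v\ge3$. The variable $Y_v(u_i)$ is dominated by $Y'\sim\mathrm{Bin}(d_v-1,u_i)$. Considering $d_vu_i\le1$ and $d_vu_i>1$ separately gives $\mathbb E\,2^{Y'\mathbf 1_{Y'\ge2}}\le e^{O(w_v)}$. By conditional independence $\mathbb E^*2^Z\le e^{O(\ell)}$, which proves (17). ∎

Substituting Lemmas 8 and 9 into (9) proves **Theorem 1**. ∎

## 6. Simple uniform hypergraphs

From now on $r$ is fixed, constants may depend on it, and sums over $v$ run over the vertices of the hypergraph.

### Moving the evaluation point

For any $x\in[0,1)$, evaluate the preceding quantities at $q_2=x$ and $q_1=q=x^{r-1}$. Then $\mathbb ET_2=Mp_2$, $u_1\asymp u_2\asymp1-x$ and $B\asymp M$. From the definitions and (4),
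$$\nu_2=(r-1)x^{r-2},\qquad \gamma_2=\frac{(r-1)x^{r-2}(1-x^2)}{1-q^2}=\frac{d\log u_1}{d\log u_2}\in[0,1].$$
Put
$$D=\mathbb ET_1-Mp_1=\mathbb ET_1+\mathbb ET_2-M,\qquad \Theta=B(1-\gamma_1\gamma_2)=\gamma_2\sigma_1^2+\sigma_2^2.$$
Let $x^*$ be the solution of $D=0$.

**Lemma 10.** *Let $\ell\to\infty$. For every $x$ we have $P_c(\mathbf d)=O(\sqrt M)\,\Phi(x)$. If $D(x)=o(\ell)$, then each of $1-\nu$ and $\lambda$ has asymptotically equal values at $x$ and $x^*$, and*
$$P_c(\mathbf d)\sim(1-\nu)\sqrt{B/\Theta}\;\Phi\,\exp\Big(-(\gamma_2+o(1))\frac{D^2}{2\Theta}\Big),$$
*with everything evaluated at $x$.*

*Proof.* Differentiation with respect to $\log u_2$ gives $D'=\Theta$ and $(\log\Phi)'=\gamma_2D$. So $x^*$ minimises $\Phi$. If $\gamma_2<1/2$, then $\sigma_2^2>B/2\gtrsim\sigma_1^2$. Hence in all cases $\Theta\asymp\sigma^2\asymp\ell+D$. The first assertion now follows from Theorem 1.

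We also have $(\log(\ell+D))'\asymp1$. Thus, if $D(x)=o(\ell)$, each $u_i$ changes by a factor $1+o(1)$ between $x^*$ and $x$. The same is then true of $1-q_i$, $\sigma_i^2$, $B$, $N_0$ and $\Theta$, while $\gamma_2$ changes by $o(1)$. Integrating gives
$$\log\Phi(x)-\log\Phi(x^*)=(\gamma_2+o(1))D^2/(2\Theta).$$

For fixed $k$, the probability $\mathbb P(\mathrm{Bin}(d,y)\ge k)$ is nondecreasing in $y$, and by thinning its ratio to $y^k$ is nonincreasing. Consequently $\lambda$ and
$$\bar\kappa_i=\sum_{v\in V_i}d_v(1-q_i)\frac{\mathbb P(\mathrm{Bin}(d_v-1,1-q_i)\ge2)}{\mathbb P(\mathrm{Bin}(d_v,1-q_i)\ge1)}$$
also change by factors $1+o(1)$. By (13), so does $1-\nu=\chi(\bar\kappa_1+2u_1D,\bar\kappa_2,N_0)$. Now apply Theorem 1. ∎

### Proof of Theorem 2

Forget the labels on $V_2$, so that a configuration $G$ is a uniform partition of the $M$ vertex half-edges into *blocks* of size $r$. There are $M!/(m!\,r!^m)$ partitions, and each simple hypergraph arises from $\prod_v d_v!$ of them. It remains to prove that
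$$\mathbb P(G\text{ simple}\mid G\text{ connected})=e^{\omega_r(\nu)-\omega_r(\lambda)}+o(1).\tag{18}$$
Here $x=x^*$, and $\lambda=O(1)$ by (2).

Let $\mathcal H$ consist of $k=O(1)$ disjoint blocks. Contract each component $Q$ of $\mathcal H$ to one vertex carrying its unused half-edges, and let $d'(Q)$ be their number. Call the resulting degree sequence $\mathbf d'$. Then $\mathbb P(G\text{ connected}\mid\mathcal H\subset G)=P_c(\mathbf d')$.

Suppose that all $d'(Q)>0$, and compare $\mathbf d'$ with $\mathbf d$ at the same $x$. Uniformly in $d$ and $q\in[0,1)$,
$$\mathbb EX=d\beta+O(1),\qquad \operatorname{Var}X=d\beta(1-\beta)+O(1),\qquad (1-q)^2\frac{d(d-1)q^{d-2}}{1-q^d}=O(1).$$
These follow from (3), (4) and $\mathbb P(\mathrm{Bin}(d,1-q)=j)=O((1-q^d)^j)$ for $j=1,2$. Hence $\ell$, $D$, $B$, $\Theta$, $N_0$ and $N_0\nu$ all change by $O(1)$. Since $\Theta\asymp N_0(1-\nu)\asymp\ell$, Lemma 10 shows that $P_c(\mathbf d')/P_c(\mathbf d)$ is asymptotic to the ratio of the two values of $\Phi$. Thus, uniformly in $\mathcal H$,
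$$\mathbb P(\mathcal H\subset G\mid G\text{ connected})=(1+o(1))\left(\frac{(r-1)!\,(1-x^r)^{r-1}}{M^{r-1}}\right)^{k}\prod_Q\frac{1-q^{d'(Q)}}{\prod_{v\in Q}(1-q^{d_v})}.\tag{19}$$
This remains true if some $d'(Q)=0$, as both sides then vanish.

A *defect* is a block with a repeated vertex, or a pair of blocks without repeated vertices that have the same vertex set. Thus $G$ is simple exactly when it has no defect. We compute the factorial moments of the number of defects.

Let $\mathcal H$ be a union of defects, with $k$ blocks. Each block contains at most $r-2$ vertices of degree one in $\mathcal H$, so $\mathcal H$ has at most $(r-1)k$ vertices. Since $1-q^{d_v}\ge(1-x^r)/r$, the probability (19) is $O(M^{-(r-1)k})$. By (2), $\sum_v d_v^h$ is $O(M)$ for $h\le2$, and $o(M^{h/2})$ for $h\ge3$.

Hence the expected number of copies of a given shape is $o(1)$, unless all its degrees are at most two and each block has exactly $r-2$ vertices of degree one. Such a shape is a vertex-disjoint union of *loops* (blocks with exactly $r-1$ distinct vertices) and, if $r=2$, double edges.

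The main term of (19) is multiplicative over components, and the loops and double edges through a vertex $v$ have total weight $O(d_v^2/M)=o(1)$. We may therefore drop all distinctness conditions on vertices, at an additive cost $o(1)$. Equation (1) gives
$$\frac{1-x^r}{M}\sum_v\frac{d_v}{1-q^{d_v}}=1,\qquad \frac{1-x^r}{M}\sum_v\frac{d_vq^{d_v-1}}{1-q^{d_v}}=x.$$
Summing over the $r-2$ unrepeated vertices, the total weight of loops is, up to $o(1)$,
$$\frac{r-1}{2}\cdot\frac{1-x^r}{M}\sum_v d_v(d_v-1)\frac{1-q^{d_v-2}x^{r-2}}{1-q^{d_v}}=\frac{\lambda-\nu}{2}.$$
For $r=2$, the total weight of double edges is, up to $o(1)$,
$$\Big(\frac{1-q^2}{M}\Big)^2\sum_{v,v'}\binom{d_v}2\binom{d_{v'}}2\frac{1-q^{d_v+d_{v'}-4}}{(1-q^{d_v})(1-q^{d_{v'}})}=\frac{\lambda^2-\nu^2}{4}.$$
The $j$th factorial moment is therefore $(\omega_r(\lambda)-\omega_r(\nu))^j+o(1)$. Poisson convergence along subsequences proves (18), and hence Theorem 2. ∎

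The same calculation without conditioning gives the familiar estimate
$$\mathbb P(G\text{ simple})=e^{-\omega_r(\Lambda)}+o(1)\tag{20}$$
for every degree sequence satisfying (2).

## 7. Proof of Theorem 3

Constants may now depend on those in the hypotheses. Put $\ell=(r-1)b-a$, and define $x$ and $q$ by
$$b=m(1-x^r),\qquad q=x^{r-1}.$$
Let $\mathbf S$ be a random set containing each vertex $v$ independently with probability $\eta_v=1-q^{d_v}$. We compare the giant component with $\mathbf S$.

### Step 1: orders of magnitude

We have $\xi\ge n_1/M\gtrsim1$, so $x-\xi=O((\varepsilon m)^{-1/2})=o(\varepsilon)$. Under either alternative in (B), $d_v^kq^{d_v}=O(1)$ for each fixed $k$. Define
$$h(x)=Mx-\sum_v d_vq^{d_v-1},\qquad \psi(x)=(r-1)m(1-x^r)-\sum_v\eta_v.$$
Then $h(\xi)=h(1)=0$, $\psi(\xi)=\ell_0$ and $\psi'=-(r-1)x^{r-2}h$. Also $h'(x)=M(1-\rho(x))$, where $\rho(x)$ is the expression for $\rho$ with $x$ in place of $\xi$.

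Put $k_v=(r-1)(d_v-1)$. The equation $h(\xi)=0$ says $n_1\varepsilon=\sum_{k_v\ge2}d_v(\xi-\xi^{k_v})$. By (B), this implies $\sum_{k_v\ge2}d_v\asymp m$. Therefore
$$M\varepsilon(1-\rho)=h(\xi)+\varepsilon h'(\xi)-h(1)=\sum_v d_v\,\mathbb P(\mathrm{Bin}(k_v,\varepsilon)\ge2)\asymp\varepsilon^2m,$$
so $1-\rho\asymp\varepsilon$. Between $x$ and $\xi$ we have $h''=O(m)$. With
$$y_0=\ell-\ell_0=O(\sqrt{\varepsilon^3m}),\qquad y_1=(\rho-1)(b-b_0)=O(\sqrt{\varepsilon m}),$$
Taylor's theorem gives
$$\rho(x)=\rho+o(\varepsilon),\qquad \ell-\psi(x)=y_0+O(1),\qquad qh(x)=(1+o(1))y_1.\tag{21}$$

Let $B,\gamma_2,\sigma_2^2,p_1$ refer to a hypergraph with $b$ edges, evaluated at $x$. They do not depend on its vertex degrees. We have $\gamma_2\asymp1$ and
$$B=\frac{M(1-q^2)(1-x^2)}{4(1-x^r)}\asymp\varepsilon m.$$
Put $\alpha_v=\mathbb EX_v-1$, and let $\alpha_*$ be the corresponding quantity for an edge. By (3),
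$$rbp_1=(r-1-\alpha_*)b=\tfrac12M(1-q)(1+x),\qquad \sum_v\eta_v\mathbb EX_v=\tfrac12(1-q)\big(M+Mx-h(x)\big).$$
Subtracting gives
$$\psi(x)=\sum_v\eta_v\alpha_v+b\alpha_*+\tfrac12(1-q)h(x).\tag{22}$$

By Lemma 4(c), $\eta_v\alpha_v\asymp\eta_v\operatorname{Var}X_v\asymp\varepsilon^3d_v$ when $d_v\ge3$, and $b\alpha_*\asymp\sigma_2^2\asymp\varepsilon^3m$ when $r\ge3$. In the other cases these quantities vanish. Recall that $\sum_{d_v\ge3}d_v\asymp m$ if $r=2$. Using (22) at $\xi$, we conclude that
$$\ell\sim\ell_0\asymp\varepsilon^3m,\qquad \varsigma^2:=\sum_v\eta_v\operatorname{Var}X_v+\sigma_2^2/\gamma_2\asymp\varepsilon^3m.$$

Let $\mathcal Z$ be an independent standard normal variable, and put
$$W=\Big(|\mathbf S|,\ d(\mathbf S),\ \sum_{v\in\mathbf S}\alpha_v+\varsigma\mathcal Z\Big).$$
By (22),
$$z:=(a,\,rb,\,\ell-b\alpha_*)-\mathbb EW=\Big(\psi(x)-\ell,\ -qh(x),\ \ell-\psi(x)+\tfrac12(1-q)h(x)\Big).\tag{23}$$
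In particular, $a\sim\sum_v\eta_v\asymp\varepsilon m$.

### Step 2: the probability that a given set is a component

Consider a set $S$ with $|S|=a$ and $d(S)=rb$. A subscript $S$ refers to its degree sequence $\mathbf d_S$, evaluated at $x$. By Stirling's formula,
$$\mathbb P(S\text{ is a component})=\frac{\binom mb}{\binom M{rb}}P_c(\mathbf d_S)=(1+o(1))\sqrt r\;\mathbb P(\mathbf S=S)\,\frac{P_c(\mathbf d_S)}{\Phi_S}.\tag{24}$$

Call a set *typical* if its numbers $n_j(S)$ of vertices of degree $j$ satisfy
$$\sum_jj^2\big|n_j(S)-n_j(1-q^j)\big|\le m^{0.6}.$$
The set $\mathbf S$ is typical with probability $1-O(m^{-10})$. Indeed, with this probability it contains every vertex of degree above $\log^2m$, and Hoeffding's inequality handles each smaller degree. By (24) and the first assertion of Lemma 10, the atypical sets contribute $O(m^{-9})$ in total.

Let $S$ be typical. Since $m^{0.6}=o(\varepsilon m)$, every function $f(d)=O(d^2)$ satisfies
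$$\sum_{v\in S}f(d_v)=\sum_v\eta_vf(d_v)+o(\varepsilon m).\tag{25}$$
Both $\alpha_v$ and $\operatorname{Var}X_v$ are $O(\varepsilon^2d_v^2)$. Together with (21) and (23), this gives
$$D_S=\sum_{v\in S}\alpha_v+b\alpha_*-\ell=o(\ell),\qquad \Theta_S\sim\gamma_2\varsigma^2.$$
To estimate $\nu_S$, use
$$\frac{d_v(d_v-1)q^{d_v-2}}{1-q^{d_v}}=\frac{d_v-1}{1-q}+O(d_v^2),$$
which holds under either alternative in (B). By (23), $\sum_{v\in S}(d_v-1)=\sum_v\eta_v(d_v-1)+O(\sqrt{\varepsilon m})$. Applying (25) to the error term gives $\nu_S=\rho(x)+o(\varepsilon)$. Lemma 10 and (24) now yield
$$\mathbb P(S\text{ is a component})=\mathbb P(\mathbf S=S)\,\frac{(1-\rho)\sqrt{rB/\gamma_2}}{\varsigma}\Big(e^{-D_S^2/2\varsigma^2}+o(1)\Big).\tag{26}$$
The fraction in (26) has order $1$.

### Step 3: such a component is the largest

Given that a typical $S$ is a component, the remainder is an independent uniform configuration. It has $M'=Mx^r\asymp m$ half-edges and at least three vertices of degree one. By (25), its value of $\Lambda$ is $\Lambda'=\rho+o(\varepsilon)$.

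We count paths, as in [13]. The probability that $k$ given disjoint pairs of half-edges lie in $k$ distinct blocks is at most $(r-1)^k/\prod_{i=0}^{k-1}(M'-1-2i)$. There are $n'\le(M'-3)/2$ vertices of degree at least two. By Maclaurin's inequality, the internal vertices of a $k$-edge path, with their half-edges, can be chosen in at most
$$\Big(\frac{M'\Lambda'}{r-1}\Big)^{k-1}\prod_{i=0}^{k-2}\Big(1-\frac i{n'}\Big)$$
ways. The two end half-edges can be chosen in at most $M'^2$ ways. So the expected number of $k$-edge paths is $O(m)\,(M'\Lambda'/(M'-3))^{k-1}$.

Summing over $k$, the expected number of connected pairs of vertices is $O(m/\varepsilon)$. The remainder therefore has a component with at least $a$ vertices with probability $O(m/(\varepsilon a^2))=O(1/(\varepsilon^3m))=o(1)$.

### Step 4: summing over the sets

The covariance matrix of $W$ is
$$\Sigma=\sum_v\eta_v(1-\eta_v)\,(1,d_v,\alpha_v)^{\mathsf T}(1,d_v,\alpha_v)+\operatorname{diag}(0,0,\varsigma^2).$$
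We have $\eta_v(1-\eta_v)d_v^k=O(\varepsilon)$ for fixed $k$, and $\alpha_v=O(\varepsilon^2d_v^2)$. Together with the two degrees supplied by (A), this gives
$$\Sigma\asymp\operatorname{diag}(\varepsilon m,\,\varepsilon m,\,\varepsilon^3m).\tag{27}$$
After scaling the coordinates accordingly, the third absolute moments of the centred vertex summands have sum $O((\varepsilon m)^{-1/2})$. So the central limit theorem applies.

For a local statement, consider $(W_1,(W_2-W_1)/g,W_3)\in\mathbb Z^2\times\mathbb R$. Let $\alpha(j)=O(\varepsilon^2)$ be the value of $\alpha_v$ at degree $j\in\mathcal J$. The characteristic function has modulus at most
$$\exp\Big(-\frac{\varsigma^2t_3^2}{2}-c'\varepsilon m\sum_{j\in\mathcal J}\Big[1-\cos\Big(t_1+\frac{j-1}{g}t_2+\alpha(j)t_3\Big)\Big]\Big)$$
for some $c'>0$. The vectors $(1,(j-1)/g)$ generate $\mathbb Z^2$, and $\varepsilon m\,\alpha(j)^2=O(\varsigma^2)$. On $[-\pi,\pi]^2\times\mathbb R$ the bound is therefore at most
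$$\exp\big(-c''[\varepsilon m(t_1^2+t_2^2)+\varsigma^2t_3^2]\big)$$
for some $c''>0$.

By Fourier inversion and dominated convergence, the density of $W$ at $(a,rb,\ell-b\alpha_*)$ is $g\phi_\Sigma(z)+o(1/(\varepsilon m\varsigma))$. Here the first two coordinates carry counting measure. Taking $t_3=0$ also gives $\mathbb P(W_1=a,W_2=rb)=O(1/(\varepsilon m))$. Summing (26) and using Step 3, the probability in Theorem 3 is
$$g(1-\rho)\sqrt{2\pi rB/\gamma_2}\;\phi_\Sigma(z)+o\big(1/(\varepsilon m)\big).\tag{28}$$
The main term has order $1/(\varepsilon m)$.

### Step 5: identifying the Gaussian

Replacing $x$ by $\xi$ changes the scaled entries of $\Sigma$ by $o(1)$, and changes $B/\gamma_2$ by a factor $1+o(1)$. By (21) and (23), we may therefore evaluate these at $\xi$ and take
$$z=(-y_0,\,-y_1,\,y_0+\vartheta y_1),\qquad \vartheta=\frac{1-\zeta}{2\zeta}.$$

Replace the third coordinate by $U=W_3+W_1+\vartheta W_2$. This change has determinant one, and sends $z$ to $(-y_0,-y_1,0)$. In computing covariances, $U$ may be replaced by $\sum_v U_v$ plus an independent term of variance $\sigma_2^2/\gamma_2=B/\gamma_2-B$. Here $U_v=\mathbf 1_{v\in\mathbf S}(X_v+\vartheta d_v)$, with the $X_v$ independent of $\mathbf S$. From (3),
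$$\mathbb EU_v=\frac{1-\zeta^2}{2\zeta}d_v,\qquad \operatorname{Var}U_v=\frac{1-\zeta^2}{4}d_v\big(1+\zeta^{d_v-2}\big).$$
Using $\sum_v d_v\zeta^{d_v-1}=M\xi$, we obtain
$$\operatorname{Cov}(W_i,U)=\frac{1-\zeta^2}{2\zeta}\,\mu_i\quad(i=1,2),\qquad \operatorname{Var}U=\frac{rM(1-\zeta^2)^2}{4(r-1)\xi^{r-2}(1-\xi^r)}=\frac{rB}{\gamma_2}.$$
For a Gaussian vector with these covariances, the conditional covariance of the first two coordinates given the third is exactly $\Gamma^*$. Hence
$$\phi_\Sigma(z)=(2\pi rB/\gamma_2)^{-1/2}\,\phi_{\Gamma^*}(y_0,y_1).$$
So (28) is asymptotic to
$$g(1-\rho)\,\phi_{\Gamma^*}(y_0,y_1)=g\,\phi_\Gamma(\ell-\ell_0,\,b-b_0),$$
as required. Moreover, (27) and $\vartheta\asymp\varepsilon$ give, for all real $y=(y_0,y_1)$,
$$y^{\mathsf T}(\Gamma^*)^{-1}y=z^{\mathsf T}\Sigma^{-1}z\asymp\frac{y_0^2}{\varepsilon^3m}+\frac{y_1^2}{\varepsilon m}.$$
This proves the assertion about the order of $\Gamma$.

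### Step 6: simple hypergraphs

Assume (2), and condition on a typical $S$ being a component. Both $\mathbf d_S$ and the remaining degree sequence satisfy (2). By (25) we have $\lambda_S=\Lambda+o(1)$, and we showed above that $\nu_S=\rho+o(1)$. By Lemma 10, these estimates also hold at the solution of (1) for $\mathbf d_S$.

Apply (18) to the component and (20) to the remainder. The conditional probability that $G$ is simple is
$$e^{\omega_r(\rho)-\omega_r(\Lambda)}\,e^{-\omega_r(\rho)}+o(1)=\mathbb P(G\text{ simple})+o(1).$$
By (20), $\mathbb P(G\text{ simple})$ is bounded away from zero. Conditioning on simplicity therefore multiplies the contribution of each typical set by $1+o(1)$, and the atypical sets remain negligible. This completes the proof of Theorem 3. ∎
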